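\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\title{Convex Cores and Rigidity of Large Totally Geodesic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed manifold of dimension $n\geq3$ and sectional curvature at most $-1$, containing a closed totally geodesic hyperbolic hypersurface $\Sigma$. Lowe proved that $N$ is hyperbolic if the lifts of $\Sigma$ enclose every point in a cube. He conjectured that $N$ is hyperbolic whenever the volume of $\Sigma$ is large in terms of $n$ and the diameter of $N$. We show that the curvature always equals $-1$ outside the convex cores of the complementary regions of $\Sigma$, and throughout any region of critical exponent at most $n-3$. We then settle the conjecture. It is false in every dimension and for every diameter bound, and it becomes true once an arbitrary lower bound is imposed on the curvature.
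\end{abstract}

\maketitle

\section{Introduction}

A closed minimal surface $\Sigma$ in a 3-manifold with sectional curvature $K\leq-1$ has area at most $2\pi|\chi(\Sigma)|$, with equality exactly when it is totally geodesic and has curvature $-1$. Lowe \cite{Lo} asked when a hypersurface of this kind, in any dimension, forces the ambient metric to be hyperbolic. He proved that it does if $\Sigma$ is \emph{well-distributed}, meaning that each point of the universal cover lies in a solid cube whose faces lie in lifts of $\Sigma$ \cite[Theorem 1.4]{Lo}. He also gave three-dimensional examples where it does not. In this paper we locate the set where the metric can fail to be hyperbolic, and we decide when large volume is enough for rigidity.

Throughout, $N$ is a closed connected smooth Riemannian manifold of dimension $n\geq 3$ with $K\leq-1$, and \emph{hyperbolic} means of constant curvature $-1$. A \emph{totally geodesic hyperbolic hypersurface} $\Sigma\subset N$ is the image of a totally geodesic isometric immersion of a closed hyperbolic $(n-1)$-manifold, possibly disconnected. Its volume is counted without multiplicity.

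The lifts of $\Sigma$ cut $\tilde N$ into convex open sets, which we call \emph{chambers}. The stabilizer $\Gamma_P\subset\pi_1(N)$ of a chamber $P$ acts cocompactly on $\overline P$. The \emph{core} of $P$ is the closed convex hull of the limit set of $\Gamma_P$. The \emph{critical exponent} $\delta(P)$ is the infimum of the $s>0$ for which $\sum_{\gamma\in\Gamma_P}e^{-sd(x,\gamma x)}$ converges.

\begin{thm}\label{core}
Let $\Sigma\subset N$ be a totally geodesic hyperbolic hypersurface, and let $P$ be a chamber.
\begin{enumerate}
\item All sectional curvatures equal $-1$ at every point of $P$ outside its core.
\item If the core has empty interior, or if $\delta(P)\leq n-3$, then all sectional curvatures equal $-1$ on $P$.
\end{enumerate}
In particular $N$ is hyperbolic if every chamber has trivial or cyclic stabilizer, or more generally has critical exponent at most $n-3$.
\end{thm}

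A well-distributed hypersurface has only bounded chambers, so this contains Lowe's theorem. Unbounded chambers are allowed as well. For example, take a manifold cover of the right-angled dodecahedral reflection orbifold, and let $\Sigma$ consist of the mirrors of all faces except two opposite ones. Every chamber then has infinite cyclic stabilizer, and the following corollary applies.

\begin{cor}\label{model}
Let $M$ be a closed hyperbolic manifold of dimension at least three. Let $\Sigma\subset M$ be a totally geodesic hypersurface whose chambers have trivial or cyclic stabilizers. Suppose that a homotopy equivalence $M\to N$ carries $\Sigma$, component by component and up to homotopy, to a totally geodesic hyperbolic hypersurface. Then $N$ is isometric to $M$.
\end{cor}

The first part of Theorem \ref{core} is sharp. For every embedded totally geodesic hypersurface of a closed hyperbolic manifold, Proposition \ref{flex} gives a metric in which the hypersurface is still totally geodesic and hyperbolic, while $K<-1$ at every other point.

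We next consider the criterion that Lowe proposed in terms of volume.

\begin{conj}[{\cite[Conjecture 1.7]{Lo}}]\label{conj}
There is a constant $A(n,D)$ such that $N$ is hyperbolic whenever it has diameter at most $D$ and contains a totally geodesic hyperbolic hypersurface of volume greater than $A(n,D)$.
\end{conj}

We prove this under an arbitrary lower curvature bound, with no assumption on the homotopy type of $N$ or on the derivatives of its curvature. Call $\Sigma$ \emph{filling} if every complete geodesic of $\tilde N$ crosses some lift of $\Sigma$ transversely. The chambers are then bounded, since the axis of a nontrivial element of $\Gamma_P$ would lie in $\overline P$.

\begin{thm}\label{pinched}
For all $n\geq3$, $D>0$ and $b\geq1$ there is $A=A(n,D,b)$ with the following property. Suppose that $N$ has diameter at most $D$ and $-b^2\leq K\leq-1$. If $\Sigma\subset N$ is a totally geodesic hyperbolic hypersurface of volume greater than $A$, then $\Sigma$ is filling and $N$ is hyperbolic.
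\end{thm}

The dependence on $b$ cannot be removed, and Conjecture \ref{conj} is false for every $n$ and $D$.

\begin{thm}\label{false}
For all $n\geq3$ and $D,A>0$ there is a closed $n$-manifold $N$ with $K\leq-1$ and diameter less than $D$ that has non-constant curvature and contains a connected embedded totally geodesic hyperbolic hypersurface of volume greater than $A$.
\end{thm}

\begin{rem}
The constant in Theorem \ref{pinched} comes from a compactness argument and is not effective. We also do not classify the rigid hypersurfaces completely. In particular, we do not know whether $n-3$ is the optimal exponent in Theorem \ref{core}.
\end{rem}

\subsection{Related Work}

Lowe deduced from his theorem and the equidistribution theorem of Mozes--Shah \cite{MS} that all but finitely many totally geodesic hypersurfaces of a given closed hyperbolic manifold are rigid in the sense of Corollary \ref{model} \cite[Theorem 1.5]{Lo}. Al Assal--Lowe \cite{AL} extended this to nearly Fuchsian surfaces in dimension three. Han \cite{Ha} and Han--Jiang \cite{HJ} proved that asymptotically geodesic hypersurfaces of a closed hyperbolic manifold are eventually filling; they call this property strongly filling. All of these results start from a hyperbolic model.

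Without a model, Filip--Fisher--Lowe \cite{FFL} showed that a closed negatively curved analytic manifold with infinitely many closed totally geodesic hypersurfaces has constant curvature. Zeghib \cite{Ze} had treated embedded hypersurfaces. Theorem \ref{pinched} concerns hyperbolic hypersurfaces only, but it is uniform in the metric.

For bounded chambers, Theorem \ref{core} is a polyhedral counterpart of the rigidity theorems for convex hypersurfaces in \cite{GS,Gh,GHRS}; see also \cite{PP}. Our proof uses the conservation law behind the Pohozaev--Schoen identity \cite{Sc}. Its second part uses a test function of the kind introduced by Connell--McReynolds--Wang \cite{CMW}.

In the proof of Theorem \ref{pinched}, the non-concentration estimate plays the role of a Margulis function (compare \cite{MO}), and averaging tangent measures over scales is an idea of Furstenberg and Hochman \cite{Ho}. The warped collar in Section \ref{examples} is a variant of the constructions of Lima \cite{Li} and Mazet (see \cite[Section 6]{Lo}).

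\subsection{Outline}

In Section \ref{proofcore} we prove Theorem \ref{core}. A shift of the Einstein tensor is nonnegative, divergence-free, and has no flux across $\Sigma$. We integrate it against the Hessians of suitable functions.

In Section \ref{proofpinched} we prove Theorem \ref{pinched}. A sequence of counterexamples converges to a $C^1$ metric carrying an invariant measure on hyperbolic hyperplanes. There is no ambient homogeneous structure, so we blow up the family of hyperplanes around a typical member. We show that the blow-up is linear and contains half of a light cone. Exact hyperbolic geometry along the intersections of hyperplanes carries this information back to unit scale.

In Section \ref{examples} we prove Theorem \ref{false}. We shrink congruence manifolds by a large factor outside a wide collar of a hypersurface, and control the diameter by the spectral gap.

\section{Background}

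\subsection{}\label{hessians}
Let $(X,g)$ be complete and simply connected with $K\leq-1$. We use three standard consequences of Riccati comparison. First, $F=\cosh d(\cdot,x)$ satisfies $\nabla^2F\geq Fg$.

Second, let $H$ be a complete co-oriented totally geodesic hypersurface, and let $f_H$ be the hyperbolic sine of the signed distance to $H$. If $K\geq-b^2$, the hypersurface at distance $r$ from $H$ has principal curvatures between $\tanh r$ and $b\tanh br\leq b^2\tanh r$. Hence
\begin{equation}\label{hess}
|\nabla f_H|^2=1+f_H^2,\qquad \nabla^2f_H=f_HB\quad\text{with } g\leq B\leq b^2g .
\end{equation}

Third, for a nonempty closed convex set $C$, the function $h=\sinh^2d(\cdot,C)$ is locally $C^{1,1}$ and satisfies $\nabla^2h\geq2hg$ almost everywhere. Indeed, $d(\cdot,C)^2$ is convex and locally semiconcave. If $q\in C$ is nearest to $x\notin C$, then $C$ lies in the image under $\exp_q$ of a half-space. The boundary of this image has zero second fundamental form at $q$, and the distance to it is a smooth lower support function at $x$ with the required Hessian.

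\subsection{}\label{compactness}
By the Margulis lemma, closed $n$-manifolds with $-b^2\leq K\leq-1$ have volume bounded below \cite{BGS}. The Cheeger--Gromov theorem \cite{GW,Pe} therefore applies to any sequence of them with bounded diameters. After passing to a subsequence and pulling back by diffeomorphisms, the metrics live on one manifold and converge in $C^1$.

\subsection{}\label{moore}
Let $G$ be the group of orientation-preserving isometries of $\HH^{n-1}$. By Moore's theorem \cite{Mo}, if $G$ preserves a finite measure, then a measurable function invariant under a noncompact closed subgroup is invariant under $G$, up to null sets.

\subsection{}\label{gap}
Let $\mathcal O=\mathbb Z[\sqrt2]$ and $q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. The group $SO(q,\mathcal O)$ acts discretely and cocompactly on the projective model of $\HH^n$. Burger--Sarnak \cite{BS} proved a uniform positive lower bound for $\lambda_1$ of the quotients of $\HH^n$ by its congruence subgroups. By Buser's inequality $\lambda_1\leq2(n-1)h+10h^2$ \cite{Bu}, the Cheeger constants $h$ of the manifolds among these quotients are at least some $h_0>0$.

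\section{Proof of Theorem \ref{core}}\label{proofcore}

\subsection{}
Define
\[
Q=-\operatorname{Ric}-(n-1)g,\qquad \tau=\tfrac12\tr Q,\qquad T=\tau g-Q .
\]
Given an orthonormal basis $e_1,\dots,e_n$, put $k_{ij}=-1-K(e_i,e_j)\geq0$. Then
\[
Q(e_1,e_1)=\sum_{j>1}k_{1j},\qquad\tau=\sum_{i<j}k_{ij},\qquad T(e_1,e_1)=\sum_{1<i<j}k_{ij}.
\]
Thus $Q$ and $T$ are positive semidefinite and $\tr T=(n-2)\tau$. The function $\tau$ vanishes exactly where all sectional curvatures are $-1$.

The tensor $T$ differs from the Einstein tensor by a constant multiple of $g$, so it is divergence-free. If $\mathbf n$ is normal to $\Sigma$, then $T(\mathbf n,\mathbf n)=0$ by the Gauss equation, and so $T(\mathbf n,\cdot)=0$. The quotient $\overline P/\Gamma_P$ is compact and has Lipschitz boundary. The divergence theorem, applied to $T(\nabla h,\cdot)$, gives
\begin{equation}\label{stress}
\int_{P/\Gamma_P}\langle T,\nabla^2h\rangle=0
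\end{equation}
for every $\Gamma_P$-invariant, locally $C^{1,1}$ function $h$ on $\tilde N$.

Take $h=\sinh^2d(\cdot,C)$, where $C$ is the core, or a point if $\Gamma_P$ is trivial. By \S\ref{hessians} we get $\int h\tau=0$, so $\tau=0$ on $P\setminus C$. If $C$ has empty interior, then $\tau=0$ on $P$ by continuity.

\subsection{}
Now suppose that $\delta(P)\leq n-3$. If $n=3$, then $\Gamma_P$ contains no free group of rank two, so it is trivial or cyclic and we are done. Let $n\geq4$ and $s>n-3$. Fix $x\in P$ and put
\[
\psi_\gamma=\log\cosh d(\cdot,\gamma x),\qquad h_s=-\frac1s\log\sum_{\gamma\in\Gamma_P}e^{-s\psi_\gamma}.
\]
The curvature is bounded, so the series converges locally uniformly with two derivatives. Let $E_s$ be the average of the tensors $d\psi_\gamma^2$ with weights proportional to $e^{-s\psi_\gamma}$. Then $E_s\geq dh_s^2$ and $\tr E_s\leq1$. Since $\nabla^2\psi_\gamma\geq g-d\psi_\gamma^2$, differentiation gives
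\begin{equation}\label{natural}
\nabla^2h_s\geq g-(1+s)E_s+s\,dh_s^2 .
\end{equation}
Consequently
\[
\langle T,\nabla^2h_s\rangle\geq(n-3-s)\tau+(1+s)\langle Q,E_s\rangle+s\,T(\nabla h_s,\nabla h_s).
\]
Let $s$ decrease to $n-3$. By \eqref{stress}, the integrals of $\langle Q,E_s\rangle$ and of $T(\nabla h_s,\nabla h_s)$ tend to zero. Since $E_s\geq dh_s^2$ and $Q+T=\tau g$, so does the integral of $\tau|\nabla h_s|^2$.

Suppose that $\tau>0$ somewhere in $P/\Gamma_P$, and let $\chi\geq0$ be a nonzero smooth function with compact support in the set where this holds. Integration by parts shows that $\int\chi\langle Q,\nabla^2h_s\rangle\to0$. By \eqref{natural}, however, its lower limit is at least $2\int\chi\tau>0$. This contradiction proves Theorem \ref{core}.

\subsection{}
We deduce Corollary \ref{model}. A geodesic crosses a lift exactly when the ideal boundary of the lift separates its endpoints. The boundary homeomorphism induced by the homotopy equivalence therefore matches the uncrossed geodesics in $\tilde M$ with those in $\tilde N$.

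An uncrossed geodesic lies in the closure of a chamber, so there are only countably many in $\tilde M$. A chamber of $\tilde N$ whose stabilizer is neither trivial nor cyclic would give uncountably many. Hence $N$ is hyperbolic by Theorem \ref{core}, and it is isometric to $M$ by Mostow rigidity.

\section{Proof of Theorem \ref{pinched}}\label{proofpinched}

By Theorem \ref{core} it is enough to show that $\Sigma$ is filling. Suppose instead that there are non-filling $\Sigma_i\subset N_i$ with $\vol\Sigma_i\to\infty$, where the $N_i$ satisfy the diameter and curvature bounds. After passing to double covers and using \S\ref{compactness}, we may assume that $N_i=(N,g_i)$ is oriented and that $g_i\to g$ in $C^1$. Let $X$ be the universal cover and $\Gamma=\pi_1(N)$. The space $(X,g)$ is CAT$(-1)$, and its geodesics are $C^1$ limits of $g_i$-geodesics.

\subsection{}\label{limit}
We begin by taking a limit of the hypersurfaces. Identify a co-oriented lift $H$ of $\Sigma_i$ with its function $f_H$. By \eqref{hess}, the lifts that meet a given compact set are precompact in $C^1_{loc}(X)$. Let $\nu_i$ give mass $1/\vol\Sigma_i$ to each co-oriented lift of $\Sigma_i$.

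A lift that meets a ball of radius $R$ has area between two positive constants in the concentric ball of radius $R+1$. Hence the $\nu_i$ are locally bounded, and a fixed compact set has mass bounded below. A subsequence converges to a nonzero $\Gamma$-invariant Radon measure $\nu_\infty$.

Each point of its support is the function $f_H$ of a co-oriented convex hypersurface $H\subset X$. This hypersurface is isometric to $\HH^{n-1}$ and is a limit of lifts of the $\Sigma_i$. We call it a \emph{sheet}. The limit metric need not have continuous curvature. Local estimates that use \eqref{hess} are therefore always made for $g_i$, with constants independent of $i$, and then passed to the limit.

In particular, along any geodesic we have $f_H''=\kappa f_H$ with $1\leq\kappa\leq b^2$. A geodesic tangent to a sheet lies in it, and a sheet is determined by one unit normal. Two sheets that meet and differ as sets \emph{cross}: they meet at a constant angle along a hyperplane of each. A sheet crosses a geodesic if $f_H$ changes sign on it, which is an open condition. No $\Sigma_i$ is filling and $\Gamma$ acts cocompactly, so
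\begin{equation}\label{absurd}
\text{some complete geodesic of $X$ is crossed by no sheet.}
\end{equation}

A \emph{frame} on a sheet $H$ is an orientation-preserving isometry $\phi:\HH^{n-1}\to H$. The group $G$ acts on frames by precomposition. Invariant Radon measures $\nu$ on sheets correspond to finite $G$-invariant measures $\mu$ on the compact space of frames modulo $\Gamma$. Locally, $\mu$ is the product of $\nu$ and Haar measure. The same holds for the lifts of each $\Sigma_i$.

Fix a geodesic $\rho$ in $\HH^{n-1}$, with endpoints $\xi^\pm=\rho(\pm\infty)$ and base point $o=\rho(0)$. Let $a_t\in G$ be translation along $\rho$. The \emph{axis} of a frame $\phi$ is $\phi(\rho)$, and its base point is $\phi(o)$.

\subsection{}
The position of a sheet $H'$ relative to a frame $\phi$ is recorded by the function $f_{H'}\circ\phi$. It belongs to the cone $\U$ of locally $C^{1,1}$ functions $u$ on $\HH^{n-1}$ with $\nabla^2u=uB$ almost everywhere, where $B$ lies between the metric and $b^2$ times the metric. We give $\U$ the $C^1_{loc}$ topology, in which it is closed, and put $\|u\|^2=u(o)^2+|\nabla u(o)|^2$. Gronwall's inequality gives
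\begin{equation}\label{harnack}
\|u\circ k\|\leq e^{b^2d(o,ko)}\|u\|\qquad(k\in G).
\end{equation}
The sets $\{\|u\|\leq R\}$ are therefore compact.

Along geodesics, $|u|$ is convex and $|u|''\geq|u|$. If $u\neq0$, its zero set is convex, and it has empty interior by \eqref{harnack}. So the zero set lies in a hyperplane. Let $\Xi(u)$ be the set of endpoints of rays on which $u$ is bounded. Since $u$ vanishes on any geodesic joining two points of $\Xi(u)$, this set lies in the ideal boundary of a hyperplane.

\begin{lem}\label{nonconc}
There are $C,\alpha>0$, depending only on $n$ and $b$, with the following property. If $\lambda$ is a $G$-invariant measure on $\U\setminus\{0\}$ that is finite on bounded sets, then
\[
\lambda\{\|u\|\leq\delta\}\leq C(\delta/r)^\alpha\lambda\{\|u\|\leq r\}\qquad(0<\delta\leq r).
\]
\end{lem}

\begin{proof}
Let $p_t(u)$ be the proportion of unit vectors $v$ at $o$ with $|u(\exp tv)|\leq|u(o)|$. We claim that $\sup_{u\neq0}p_t(u)\to0$ as $t\to\infty$. Otherwise there are $t_j\to\infty$ and $u_j\to u$ with $\|u_j\|=1$ and $p_{t_j}(u_j)\geq\epsilon$. The directions counted for infinitely many $j$ have measure at least $\epsilon$. By convexity they point to $\Xi(u)$, which has measure zero because $n\geq3$. This proves the claim.

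Fix $t$ with $p_t\leq1/4$, and put $R=e^{b^2t}$. By convexity, one of the two numbers $|u(\rho(\pm t))|$ is at least $|u(o)|$. We use invariance under a rotation reversing $\rho$, then under $a_t$, and then under all rotations:
\begin{align*}
\lambda\{\|u\|\leq\delta\}&\leq2\lambda\{\|u\|\leq\delta,\ |u(\rho(t))|\geq|u(o)|\}\\
&\leq2\lambda\{\|u\|\leq R\delta,\ |u(o)|\geq|u(\rho(-t))|\}\leq\tfrac12\lambda\{\|u\|\leq R\delta\}.
\end{align*}
The lemma follows by iteration.
\end{proof}

Let $\mu_i$ correspond to $\nu_i$, and apply the lemma to the image of $\mu_i\times\nu_i$ under $(\phi,H')\mapsto f_{H'}\circ\phi$. Allowing for the two lifts $H'$ that give the zero function, we obtain
\[
\int\nu_i\{H':\|f_{H'}\circ\phi\|\leq\delta\}\,d\mu_i(\phi)\leq C\delta^\alpha+C/\vol\Sigma_i .
\]
An atom of $\nu_\infty$ would bound the left side below for large $i$, by a positive constant independent of $\delta$. So $\nu_\infty$ has no atoms.

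An ergodic invariant Radon measure with an atom lives on a locally finite orbit. A sheet in such an orbit has cocompact, hence finitely generated, stabilizer, which determines it up to co-orientation. There are thus only countably many such sheets, and almost every ergodic component of $\nu_\infty$ has no atoms.

Fix one such component $\nu$, normalized so that the corresponding $\mu$ has mass one. \emph{From now on, a sheet means a point of the support of $\nu$.} Statement \eqref{absurd} still holds. By \S\ref{moore}, almost every sheet is \emph{generic}, in the sense that almost every frame on it has a forward $a_t$-orbit that is dense in the support of $\mu$.

\subsection{}\label{balls}
For a frame $\phi$ on $H$, let $B_\phi(\delta)$ be the set of sheets $H'$ with $\|f_{H'}\circ\phi\|\leq\delta$ and $\langle\nabla f_{H'},\nabla f_H\rangle>0$ at $\phi(o)$. Put $m_\phi(\delta)=\nu(B_\phi(\delta))$. We truncate at a small constant $\delta_0$, setting $B_\phi(\delta)=B_\phi(\delta_0)$ for $\delta>\delta_0$. Lemma \ref{nonconc} gives
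\begin{equation}\label{power}
\int m_\phi(\delta)\,d\mu\leq C\delta^\alpha .
\end{equation}

A sheet near a given one is determined by the point where it meets a fixed transverse arc and by its normal direction there. This gives local coordinates in $\R^n$ on the space of sheets. In these coordinates $B_\phi(\delta)$ lies between the Euclidean balls about $H$ of radii $\delta/C$ and $C\delta$. For frames based on the arc this follows from the uniform $C^{1,1}$ bounds on the functions $f_{H'}$, and for other frames in a compact set it follows from \eqref{harnack}.

Every finite measure $\nu$ on $\R^n$ satisfies
\[
\int\frac{\nu B(x,R\delta)}{\nu B(x,\delta)}\,d\nu(x)=\int\!\!\int_{B(y,R\delta)}\frac{d\nu(x)}{\nu B(x,\delta)}\,d\nu(y)\leq CR^n\nu(\R^n)\qquad(R\geq1).
\]
Indeed, $B(y,R\delta)$ is covered by $CR^n$ sets of diameter less than $\delta$, and each contributes at most one to the inner integral. Using finitely many charts, we conclude that
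\begin{equation}\label{doubling}
\int\frac{m_\phi(R\delta)}{m_\phi(\delta)}\,d\mu\leq C_R\qquad(\delta>0,\ R\geq1).
\end{equation}

If a sheet $H''$ crosses $H$, we call $H\cap H''$ a \emph{wall} of $H$.

\begin{lem}\label{walls}
Every half-space of a generic sheet contains the walls defined by a nonempty open set of sheets.
\end{lem}

\begin{proof}
Suppose first that no two sheets cross. Call $H$ and $H'$ nested if one of the sets $\{f_H>0\}$, $\{f_{H'}>0\}$ contains the other. In that case let $d_\nu(H,H')$ be the measure of the set of sheets nested between them. Restrict $\mu\times\nu$ to nested pairs with $d_\nu\leq r$, and let $\lambda_r$ be its image in $\U$. This measure is $G$-invariant.

Fix a frame $\phi$ on $H$, and let $\eta$ be the normal geodesic through $\phi(o)$. The sheets crossing $\eta$ positively are nested and are parametrized by their crossing points. For such a sheet $H'$, the number $d_\nu(H,H')$ is the measure of those crossing between $H$ and $H'$. These sheets include every $H'$ that is nested with $H$ and has $\|f_{H'}\circ\phi\|\leq\delta_0$. Hence $\lambda_r\{\|u\|\leq\delta_0\}\leq2r$.

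As the crossing point tends to $\phi(o)$, the sheet tends to $H$, since its limit cannot cross $H$. Moreover $H$ lies in the support of $\nu$, which has no atoms. So for fixed $\delta$ and small $r$, the nested sheets with $d_\nu\leq r$ and $\|f_{H'}\circ\phi\|\leq\delta$ have measure at least $r$. By Fatou's lemma,
\[
\liminf_{r\to0}\lambda_r\{\|u\|\leq\delta\}/r\geq1\qquad\text{for every }\delta>0,
\]
which contradicts Lemma \ref{nonconc}.

Thus walls exist. For some $\theta_0>0$ there is a nonempty open set of frames whose axis crosses a wall within distance one of the base point, at an angle greater than $\theta_0$. Follow a dense orbit whose axis ends in the interior of the ideal boundary of the given half-space. It returns to this open set at arbitrarily large times. The resulting walls shrink to the endpoint of the axis, and eventually they lie in the half-space together with all nearby walls.
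\end{proof}

\subsection{}\label{wallchart}
Along a wall the geometry is exactly that of $\HH^n$, as we now explain. A \emph{linear function} on hyperbolic space is the restriction of a linear functional to the hyperboloid. These functions form a Lorentzian vector space, whose unit spacelike vectors are the functions $f_H$ of co-oriented hyperplanes. For an ideal point $\xi$, let $e_\xi$ be the positive null linear function that decays towards $\xi$, normalized to equal one at a base point.

Fix a sheet $H''$ and identify it with a co-oriented hyperplane of $\HH^n$. Matching unit normals gives a parallel identification of $TX$ with $T\HH^n$ along $H''$. If $H'$ crosses $H''$, it does so at a constant angle. Hence there is a unique unit linear function $v(H')$ on $\HH^n$ with the same $1$-jet as $f_{H'}$ along $H'\cap H''$.

Let $H$ cross $H''$ along $L$. Identify $H$ with the hyperplane $\{v(H)=0\}$ by the isometry that fixes $L$ and respects the sides of $H''$. When $\langle v(H'),v(H)\rangle>0$, let $w(H')$ be the restriction of $v(H')$ to this hyperplane. It is a linear function on $H$, and it is also the orthogonal projection of $v(H')$ to $v(H)^\perp$.

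\begin{lem}\label{jet}
Let $\phi$ be a frame on $H$. If $\delta$ is small and $H'\in B_\phi(\delta)$, then $w(H')$ is defined. The $1$-jets of $f_{H'}|_H$ and $w(H')$ differ by $O(\delta^2)$ along $L$, locally uniformly.
\end{lem}

\begin{proof}
By transversality, a given compact part of $L$ lies within $O(\delta)$ of $H'\cap H''$. Join a point of it to $H'\cap H''$ by a shortest segment in $H''$. The functions $f_{H'}$ and $v(H')$ have the same $1$-jet at the far end. Both are $O(\delta)$ along the segment, and by \eqref{hess} so are their Hessians. Their $1$-jets at the near end therefore differ by $O(\delta^2)$. Along $L$, the two identifications above agree on $TH$, so we may restrict these jets to $H$.
\end{proof}

Fix a co-oriented hyperplane $L_0\supset\rho$ of $\HH^{n-1}$. A \emph{flag} is a pair $(\phi,H'')$, where $\phi$ is a frame on a sheet $H$ and $\phi(L_0)$ is the co-oriented wall $H\cap H''$. Flags carry the measure that is locally the product of $\nu\times\nu$ with Haar measure on the stabilizer of $L_0$. Modulo $\Gamma$ this measure is $a_t$-invariant. It is finite on each of the invariant sets where the angle between $H$ and $H''$ is bounded away from $0$ and $\pi$. We may therefore apply Poincar\'e recurrence and the ergodic theorem to flags.

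\subsection{}
We now blow up $\nu$. Let $\nu_{\phi,t}$ be the image of $\nu|_{B_\phi(\delta_0)}$ under $H'\mapsto e^tf_{H'}\circ\phi$. We normalize it to give integral one to a fixed nonnegative function in $C_c(\U)$ that equals one on $\{\|u\|\leq1\}$. Let $\mathcal M$ be the space of Radon measures on $\U$ with this normalization and the vague topology.

A \emph{tangent measure} is a limit of the $\nu_{\phi,t}$ along a sequence $t\to\infty$. We regard its support $S$ as a closed set of functions on the sheet.

\begin{lem}\label{scenery}
There are probability measures $\omega_k$ on $[0,\infty)$, each a convex combination of uniform measures on intervals $[0,T]$ with $T\geq k$, such that the following hold.
\begin{enumerate}
\item For almost every sheet $H$ and every frame $\phi$ on it, the law of $\nu_{\phi,t}$ under $\omega_k$ converges to a probability measure on tangent measures.
\item The resulting law $\PP_H$ of $S$ is independent of $\phi$, equivariant under $\Gamma$, and invariant under the dilations $S\mapsto e^tS$.
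\item With positive probability, $S\neq\{0\}$.
\end{enumerate}
\end{lem}

Here and below, probabilities refer to the joint choice of $H$ according to $\nu$ and of $S$ according to $\PP_H$.

\begin{proof}
Let $\phi$ have law $\mu$, and let $t$ be uniform in $[0,T]$. By \eqref{doubling}, the laws of $(\phi,\nu_{\phi,t})$ are tight. Take a limit along a sequence $T\to\infty$, and disintegrate it over $\mu$. For each member of a countable convergence-determining family of bounded continuous functions on $\mathcal M$, the time averages converge weakly in $L^2(\mu)$. By Mazur's lemma and a diagonal argument, suitable convex combinations converge almost everywhere for the whole family. This defines $\omega_k$. The limit is carried by tangent measures, since for each $T$ it gives full mass to the closure of $\{\nu_{\phi,t}:t\geq T\}$.

Applying \eqref{doubling} at smaller radii shows that $0\in S$ almost surely. The normalized actions of $G$ and of dilations on $\mathcal M$ are continuous at measures with this property. Convergence at one frame therefore gives convergence at all frames on the same sheet. Dilation invariance follows because the $\omega_k$ are asymptotically invariant under translations.

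Finally, \eqref{power} and Jensen's inequality give $-\int\log m_\phi(e^{-t})\,d\mu\geq\alpha t-C$. By telescoping, the mean of $\log\bigl(m_\phi(e^{-t})/m_\phi(e^{-t-1})\bigr)$ over $\phi$ and $t\in[0,T]$ is at least $\alpha-o(1)$. These logarithms are uniformly integrable by \eqref{doubling}. If $S=\{0\}$ almost surely, they would tend to zero in probability, which is a contradiction.
\end{proof}

\begin{lem}\label{tangent}
For almost every sheet $H$, the support $S$ of every tangent measure has the following properties.
\begin{enumerate}
\item For each wall $L$ and each $u\in S$, there is a linear function on $H$ with the same $1$-jet as $u$ along $L$.
\item If a complete geodesic $c\subset H$ is crossed by no sheet, then $u'-u$ does not change sign on $c$ for any $u,u'\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{jet}.

For the second, the closed set of uncrossed geodesics in $H$ depends upper semicontinuously, hence measurably, on $H$. By Lusin's theorem and the Besicovitch density theorem in the charts of \S\ref{balls}, almost every $H$ belongs to, and is a density point of, a compact set $E$ on which this dependence is continuous.

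Let the tangent measure arise at scales $\delta_k=e^{-t_k}$. The masses $m_\phi(R\delta_k)/m_\phi(\delta_k)$ are bounded for each $R$, so the complement of $E$ contributes nothing to the limit. Hence $u$ and $u'$ are the limits of $f_{H_k}/\delta_k$ and $f_{H_k'}/\delta_k$ on $H$, for some $H_k,H_k'\in E$ tending to $H$. By continuity there are uncrossed geodesics $c_k\subset H_k$ tending to $c$.

Fix $s$, and let $y_k$ be the projection of $c_k(s)$ to $H$. The segment from $y_k$ to $c_k(s)$ has length $O(\delta_k)$. By \eqref{hess}, both $f_{H_k}$ and $f_{H_k'}$ have derivative $1+O(\delta_k^2)$ along the positively oriented normal geodesic on this segment. Since $f_{H_k}(c_k(s))=0$, we get
\[
f_{H_k'}(c_k(s))=f_{H_k'}(y_k)-f_{H_k}(y_k)+O(\delta_k^3).
\]
Thus $f_{H_k'}\circ c_k/\delta_k\to(u'-u)\circ c$. The functions on the left do not change sign, so neither does the limit.
\end{proof}

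\subsection{}
The next step is to show that the blow-up is linear. Let $V$ be the space of linear functions on $\HH^{n-1}$. Write $\ell\in V$ as $x^+(\ell)e_{\xi^+}+x^-(\ell)e_{\xi^-}+\ell^0$, where $\ell^0$ vanishes on $\rho$. Precomposition with $a_t$ multiplies the three terms by $e^{-t}$, $e^t$ and $1$.

\begin{lem}\label{recur}
Suppose that a finite measure on closed subsets $W\subset V$ is invariant under $a_t$ and under dilations. Then almost surely $x^\pm(\ell)e_{\xi^\pm}\in W$ for every $\ell\in W$.
\end{lem}

\begin{proof}
The map $\Phi\ell=e^{-1}\ell\circ a_1$ preserves the measure, and $\Phi^k\ell\to x^-(\ell)e_{\xi^-}$. By Poincar\'e recurrence, $\Phi^{k_j}W\to W$ in the Chabauty topology along some sequence $k_j\to\infty$. Hence $x^-(\ell)e_{\xi^-}\in W$. The other sign is symmetric.
\end{proof}

\begin{prop}\label{linear}
With positive probability, $S\neq\{0\}$ and $S$ consists of linear functions.
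\end{prop}

\begin{proof}
Two walls of $H$ are in the same \emph{class} if they are joined by a finite chain of walls in which consecutive members meet. The linear function of Lemma \ref{tangent}(1) depends only on the class $\mathcal D$ of the wall. We denote it by $\ell_{\mathcal D}(u)$. The set $W_{\mathcal D}=\ell_{\mathcal D}(S)$ is closed, by \eqref{harnack}. Let $\Lambda_{\mathcal D}$ be the closure of the union of the ideal boundaries of the walls in $\mathcal D$.

\emph{Step 1. We have $u=\ell_{\mathcal D}(u)$ on every geodesic with both endpoints in $\Lambda_{\mathcal D}$.} Such a geodesic is a limit of segments whose ends lie on walls of $\mathcal D$, so it is enough to treat one such segment. On it $u''=\kappa u$ with $\kappa\geq1$. The difference $z=u-\ell_{\mathcal D}(u)$ satisfies $z''-z=(\kappa-1)u$, and $z=z'=0$ at both ends. Unless $u$ vanishes identically on the segment, it has at most one zero there, and this zero is simple. So there is a solution of $y''=y$ with $yu>0$ wherever $u\neq0$. Integration by parts gives $\int(\kappa-1)uy=0$. Hence $(\kappa-1)u=0$, and $z=0$.

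\emph{Step 2. Good points.} Given a sign $\sigma$ and a constant $C$, call $\xi\in\Lambda_{\mathcal D}$ \emph{good} if the $C$-neighborhood of
\[
A_\xi=\{t\in\R:\sigma e^te_\xi\in W_{\mathcal D}\}
\]
has lower density greater than $1/2$ in $[0,\infty)$. This does not depend on the normalization of $e_\xi$. Call a flag good if both endpoints of its axis are good for the class of its wall. We claim that, for some $\sigma$ and $C$, the good pairs (flag, $S$) have positive measure.

Let $H$ be generic and let $0\neq u\in S$. Choose a half-space in which $u$ has no zeros and whose ideal boundary misses $\Xi(u)$. By Lemma \ref{walls}, a set of flags of positive measure have their walls in this half-space. On the axis of such a flag, $u$ has constant sign and is unbounded at both ends. The coefficients $x^+$ and $x^-$ of its linear part are therefore nonzero and have the same sign.

By Lemmas \ref{scenery}(3) and \ref{recur}, there is a sign $\sigma$ for which, with positive measure, $A_\xi\neq\emptyset$ at both endpoints of the axis. For a fixed flag, $A_\xi$ is a stationary random set, because $\PP_H$ is invariant under dilations. By the ergodic theorem, whenever it is nonempty the density of its $C$-neighborhood almost surely tends to one as $C\to\infty$. This proves the claim. We fix such $\sigma$ and $C$.

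\emph{Step 3. If both endpoints of a geodesic $c$ are limits of good points of one class, then some sheet crosses $c$.} Normalize the $e_\xi$ at $c(0)$, and let $\xi_1,\xi_2$ be good points near $c(+\infty),c(-\infty)$. Two sets of lower density greater than $1/2$ intersect. Hence there are $u_1,u_2\in S$ with $\ell_{\mathcal D}(u_j)=\sigma s_je_{\xi_j}$ and $|\log(s_1/s_2)|\leq2C$. By Step 1, the function $(u_1-u_2)/(\sigma s_2)$ at $c(t)$ is close to $(s_1/s_2)e^{-t}-e^t$ for $|t|\leq C+1$. So it changes sign on $c$, and Lemma \ref{tangent}(2) applies.

\emph{Step 4. With positive probability, there is a class whose good points are dense in $\Lambda_{\mathcal D}$.} By Step 3 the axis of a good flag is crossed, so its class contains at least two walls. The sheets defining the walls of such a class form an open set, and $H$ has only countably many such classes. With positive probability, then, one of them contains a set of good flags of positive measure.

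For a flag in a class of this kind, let $F<\infty$ be the infimum of the $r$ such that the good flags of the class based within distance $r$ of its base point have positive measure. By Poincar\'e recurrence, along the $a_t$-orbit of almost every such flag $F$ is bounded on sequences of times tending to $+\infty$ and to $-\infty$. A geodesic passing within bounded distance of a far-out point of the axis has an endpoint close to the corresponding endpoint of the axis. Both endpoints of the axis are therefore limits of good points. The class is open and $\nu$ has full support, so these endpoints are dense in $\Lambda_{\mathcal D}$.

\emph{Step 5. For such a class, $\Lambda_{\mathcal D}$ is the whole ideal boundary of $H$.} Otherwise its convex hull has a supporting hyperplane $\Pi$ at some boundary point in $H$. Then $\Pi$ contains a geodesic $c$ with both endpoints in $\Lambda_{\mathcal D}$. By Steps 3 and 4, some wall $L$ crosses $c$. It separates the endpoints of $c$, so it meets the connected union of the walls in $\mathcal D$. Thus $L\in\mathcal D$, and $L$ lies in the convex hull. A hyperplane that meets $\Pi$ and lies on one side of it equals $\Pi$. This is impossible, since $L$ crosses $c\subset\Pi$.

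The proposition follows from Steps 1 and 5.
\end{proof}

\begin{prop}\label{cone}
There is a sign $\sigma$ such that, with positive probability, $S$ contains $\sigma se_\xi$ for all ideal points $\xi$ of $H$ and all $s\geq0$.
\end{prop}

\begin{proof}
Restrict to the event in Proposition \ref{linear}, and use a $\mu$-random frame to view $S$ as a subset of $V$. Its law is invariant under $G$ and under dilations. Put $J(S)=\{s\in\R:se_{\xi^+}\in S\}$. The horospherical subgroup at $\xi^+$ fixes $e_{\xi^+}$, so it leaves $J$ invariant. By \S\ref{moore}, $J$ is almost surely invariant under each element of $G$. Since $J(S\circ a_t)=e^{-t}J(S)$, the closed set $J(S)$ is a cone.

For a nonzero $\ell\in S$ we have $x^+(\ell\circ k)\neq0$ for almost every rotation $k$ about $o$. By Lemma \ref{recur}, $J(S)=J(S\circ k)$ is then a nonzero cone. So for one sign $\sigma$, the set $S$ contains the ray $\sigma\R_+e_\xi$ for almost every $\xi$. As $S$ is closed, this holds for every $\xi$.
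\end{proof}

\subsection{}
We now return to unit scale. Fix the sign $\sigma$ given by Proposition \ref{cone}.

\begin{lem}\label{noholes}
There is a pair of sheets $H,H''$ crossing along a wall $L$, with $H''$ generic, that has the following property. For every ideal point $\xi$ of $L$ and every $s\geq0$, some sheet $H'$ crosses $H''$ with $v(H')=v(H)+\sigma se_\xi$.
\end{lem}

\begin{proof}
For a flag $\mathbf f=(\phi,H'')$, let $\mathcal W(\mathbf f)\subset V$ be the set of all the functions $w(H')\circ\phi$ from \S\ref{wallchart}. We have the exact relation $\mathcal W(\mathbf fa_t)=\mathcal W(\mathbf f)\circ a_t$. For rational $s,\epsilon>0$, let $E$ be the set of flags for which $\mathcal W$ misses the open $\epsilon$-ball about $\sigma se_{\xi^+}$.

If $\mathbf fa_{-t'}\in E$ with $t'\geq0$, then $\mathcal W(\mathbf f)$ misses the ball of radius $\epsilon e^{-t'}$ about $\sigma se^{-t'}e_{\xi^+}$. Suppose that $t$ is large and within $R$ of such a time $t'$. By Lemma \ref{jet}, the measure $\nu_{\phi,t}$ gives no mass to
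\[
\{u:\|u-\sigma sre_{\xi^+}\|<\epsilon r/2\}
\]
for some $r\in[e^{-R},e^R]$, namely $r=e^{t-t'}$. The existence of such an $r$ is a closed condition on $\mathcal M$, and it excludes the event in Proposition \ref{cone}.

By the ergodic theorem, for almost every $\mathbf f\in E$ the density of these times $t$ exists and tends to one as $R\to\infty$. The measures $\omega_k$ respect densities. So for almost every $\mathbf f\in E$, that event has $\PP_H$-probability zero. The same argument applies to $\xi^-$, with time reversed.

Now choose $H$ from the positive measure set of sheets for which the event has positive probability. Almost every flag on almost every such $H$ lies in none of the sets $E$. For almost every $H''$ crossing $H$, the function $\sigma se_\xi$ is therefore a limit of functions $w(H')$. This holds for almost every ideal point $\xi$ of $L$, hence for all of them, and for all $s\geq0$. We may take $H''$ to be generic.

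Since $e_\xi$ is null, the corresponding unit vectors $v(H')$ tend to $v(H)+\sigma se_\xi$. The sheets $H'$ then subconverge to the required sheet.
\end{proof}

Let $\theta\in(0,\pi)$ be the angle between $H$ and $H''$, and let $\lambda$ be the unit linear function on $H''$ that defines the co-oriented wall $L$. For an ideal point $\xi$ of $L$, the vector $e_\xi$ is orthogonal to both sheets. Lemma \ref{noholes} thus says that each co-oriented hyperplane $\lambda+\sigma se_\xi$ of $H''$ is cut out by a sheet at the same angle $\theta$.

Take $x\in H''$ with $\sigma\lambda(x)<0$, at distance $d$ from $L$. For each $\xi$, one of these hyperplanes passes through $x$. A computation in the hyperboloid model gives its unit normal at $x$ as
\[
-\sigma\bigl((\cosh d)^{-1}\partial_d+\tanh d\;\zeta\bigr),
\]
where $\zeta$ runs over all unit vectors orthogonal to $\partial_d$ as $\xi$ varies.

Let $\mathcal Q$ be the set of frames $\phi$ for which $\phi(L_0)$ is cut out, with its co-orientation, by a sheet at angle $\theta$. This set is closed and $\Gamma$-invariant. Choose a frame on $H''$ with dense forward orbit whose axis ends in the interior of the ideal boundary of $\{\sigma\lambda<0\}$. Along the axis $d\to\infty$, and the tangent vector approaches $\partial_d$. By the formula above, every accumulation point of the orbit lies in $\mathcal Q$. Hence $\mathcal Q$ contains all frames. In other words, \emph{every co-oriented hyperplane of every sheet is cut out by another sheet at angle $\theta$.}

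It follows that any geodesic that meets a sheet is crossed by some sheet. Either it is transverse to the sheet it meets, or it lies in that sheet and crosses one of its hyperplanes.

It remains to see that every point $x\in X$ lies on a sheet. Take a geodesic $c$ in a sheet. Let $H_t$ be the sheet at angle $\theta$ that cuts out the hyperplane with normal $c'(t)$ at $c(t)$. It is unique, so it depends continuously on $t$. By \eqref{hess}, the number $f_{H_t}(c(0))$ has the sign of $-t$ and has absolute value at least $\sin\theta\sinh|t|$. Signed distance is $1$-Lipschitz, so $f_{H_t}(x)$ takes both signs as $t$ varies. It therefore vanishes for some $t$.

Thus every geodesic of $X$ is crossed by a sheet. This contradicts \eqref{absurd} and proves Theorem \ref{pinched}.

\section{Examples Where Rigidity Fails}\label{examples}

\subsection{}
We first show that embedded hypersurfaces are never rigid.

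\begin{prop}\label{flex}
Let $(M,g_0)$ be a closed hyperbolic manifold of dimension $n\geq3$. Let $\Sigma$ be an embedded totally geodesic hypersurface with normal injectivity radius at least $w$. Let $0<c<t_1<w$, and put $\beta=\cosh c$ and $M_0=\{d(\cdot,\Sigma)\geq t_1\}$. There is a smooth metric $g$ on $M$ with $K\leq-1$ such that:
\begin{enumerate}
\item $\Sigma$ is totally geodesic and keeps its hyperbolic metric;
\item $K<-1$ at every point outside $\Sigma$;
\item $g=\beta^{-2}g_0$ on $M_0$, and every point is within $g$-distance $t_1/\beta$ of $M_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Near $\Sigma$ we have $g_0=dt^2+\cosh^2t\,g_\Sigma$. For $0<c'<c$, the substitution $t=\beta r+c'$ turns $\beta^{-2}g_0$ into $dr^2+F(r)^2g_\Sigma$, where $F(r)=\beta^{-1}\cosh(\beta r+c')$. Put $r_1=(t_1-c')/\beta$. Then $F(0)<1$. If $c'$ is close to $c$, we also have $F(r_1)>\cosh\beta r_1$, because for $c'=c$ we would have $F(r)=\cosh\beta r+\tanh c\,\sinh\beta r$.

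Let $\chi$ be a smooth even convex function with $\chi(x)=|x|$ for $|x|\geq\eta$. On $[0,r_1]$ define
\[
f(r)=\tfrac12\bigl(F(r)+\cosh\beta r+\chi(F(r)-\cosh\beta r)\bigr).
\]
For small $\eta$, this equals $\cosh\beta r$ near $0$ and $F$ near $r_1$, and $f\geq1$. Both $F$ and $\cosh\beta r$ solve $y''=\beta^2y$, and $0\leq\chi(x)-x\chi'(x)\leq\eta$. Hence $f''\geq\beta^2(f-\eta/2)>f$ when $\eta$ is small.

Extend $f$ to an even function, and replace the collar $\{|t|\leq t_1\}$ by the collar $\{|r|\leq r_1\}$ with metric $dr^2+f^2g_\Sigma$. Since $f$ is even, this also makes sense when $\Sigma$ is one-sided. The sectional curvatures in the new collar are convex combinations of $-f''/f$ and $-(1+f'^2)/f^2$. The first is less than $-1$. The second equals $-1$ at $r=0$. It is less than $-1$ elsewhere, because $(1+f'^2-f^2)'=2f'(f''-f)>0$ for $r>0$. On $M_0$ the curvature is $-\beta^2$, and the proposition follows.
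\end{proof}

\subsection{}
We now prove Theorem \ref{false}, in the notation of \S\ref{gap}. For a large rational prime $p$, let $\Gamma(p)\subset SO(q,\mathcal O)$ be the principal congruence subgroup of level $p$, and let $M_p=\HH^n/\Gamma(p)$. These subgroups are normal, and they eventually avoid any finite set of nontrivial elements. So $M_p$ is a closed manifold whose injectivity radius tends to infinity. Its volume is at most $Cp^{2(n+1)^2}$.

Let $e_n$ be the last basis vector. The stabilizer of the hyperplane $H=e_n^\perp$ acts cocompactly on it. Hence $H$ projects to a closed connected totally geodesic hypersurface $\Sigma_p\subset M_p$, and $\vol\Sigma_p\to\infty$.

For $\gamma\in\Gamma(p)$, write $\langle\gamma e_n,e_n\rangle=1+pa$ with $a\in\mathcal O$. The Galois conjugate of $q$ is positive definite. The conjugate $\bar a$ therefore satisfies $|1+p\bar a|\leq1$, and $a=0$ only if $\gamma e_n=e_n$. If $a\neq0$, then $|a|\geq1/|\bar a|\geq p/2$, and so
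\[
\cosh d(H,\gamma H)=|1+pa|\geq p^2/2-1 .
\]
Thus $\Sigma_p$ is embedded, with normal injectivity radius at least $w=\log(p/2)$. Apply Proposition \ref{flex} with $c=w/2$ and $t_1=c+1$, and call the result $N_p$. Its curvature is at most $-1$ and is not constant. The scaling factor satisfies $\beta\geq\frac12\sqrt{p/2}$.

It remains to bound the diameter. We claim that $M_0$ is connected and has intrinsic $g_0$-diameter $O(\log p)$. Let $\Omega\subset M_0$ be a set of finite perimeter with $\vol\Omega\leq\frac12\vol M_p$. Let $\partial_0\Omega$ be the part of its boundary in the interior of $M_0$.

Write $t=d(\cdot,\Sigma_p)$, and let $Z$ be the vector field equal to $\frac{w-t}{w-t_1}\partial_t$ for $t_1\leq t\leq w$ and to zero for $t\geq w$. Then $|Z|\leq1$ and $\operatorname{div}Z\geq-1/(w-t_1)$. The divergence theorem gives
\[
\area(\partial\Omega\cap\partial M_0)\leq\area(\partial_0\Omega)+\frac{\vol\Omega}{w-t_1}.
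\]
By \S\ref{gap} we have $\area(\partial\Omega)\geq h_0\vol\Omega$. Once $w-t_1\geq2/h_0$, these inequalities combine to give
\[
\area(\partial_0\Omega)\geq\tfrac14h_0\vol\Omega .
\]

For large $p$, each intrinsic ball of radius $2$ in $M_0$ contains an embedded hyperbolic unit ball. By the coarea formula, the volume $V(r)$ of an intrinsic ball of radius $r$ satisfies $V'\geq h_0V/4$ until it exceeds $\frac12\vol M_p$. This happens at a radius $O(\log p)$. Any two balls of that radius intersect, which proves the claim.

By Proposition \ref{flex}(3), the diameter of $N_p$ is $O(\log p)/\beta=O(p^{-1/2}\log p)$. It tends to zero while $\vol\Sigma_p\to\infty$, and Theorem \ref{false} follows.

\end{document}
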